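\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ct}{\mathbb{C}^2}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{A(C_{J_p})}
\newcommand{\Apt}{A_{pt}(C_{J_p})}
\newcommand{\Acc}{A_{cc}(C_{J_p})}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ch}{\rightsquigarrow}
\newcommand{\vd}[1]{\|\partial_w #1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Postcritical sets without Axiom A]{Polynomial skew products of $\Ct$ and their\\ postcritical sets, without Axiom A}
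\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an Axiom A polynomial skew product $f(z,w)=(p(z),q(z,w))$, DeMarco and Hruska showed that the individual critical orbits over the Julia set of $p$ accumulate on the saddle set, while the critical locus as a whole accumulates on its unstable manifold. We obtain these conclusions for an arbitrary base polynomial $p$, assuming only that no single critical orbit over its Julia set accumulates on the support $J_2$ of the measure of maximal entropy. We show that this pointwise condition is equivalent to vertical expansion. The conclusions come from a spectral decomposition which holds for every polynomial skew product, outside the set of points that can reach $J_2$ along pseudo-orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(z,w)=(p(z),q(z,w))$ be a polynomial skew product of $\Ct$. Throughout, this includes the requirement that $f$ extend to a holomorphic endomorphism of $\mathbb{P}^2$ of degree $d\geq 2$.

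In one variable, hyperbolicity can be tested on one critical point at a time: if no critical orbit of a polynomial accumulates on the Julia set, then the polynomial is expanding there, and the bounded critical orbits locate all the attracting cycles. DeMarco and Hruska \cite{DH} proved a counterpart of the last assertion for Axiom A skew products. The purpose of this paper is to prove the counterpart of the whole statement, with no restriction on $p$.

\medskip\noindent{\bf Critical orbits over $J_p$.}
Write $q_z(w)=q(z,w)$, let $J_p$ be the Julia set of $p$, and let $J_2\subset J_p\times\CC$ be the support of the measure of maximal entropy of $f$. We follow the notation of \cite{DH}. The critical locus over $J_p$ and the accumulation set of $S\subset\Ct$ are
$$C_{J_p}=\{(z,w): z\in J_p,\ q_z'(w)=0\},\qquad A(S)=\bigcap_{N\geq0}\overline{\bigcup_{n\geq N}f^n(S)}.$$
The set $\Apt$ is the closure of the union of the sets $A(c)$ over the points $c$ of $C_{J_p}$. The set $\Acc$ is defined in the same way, with connected components in place of points. For an invariant set $L$, we denote by $W^u(L)$ the set of points having a backward orbit which tends to $L$.

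A periodic point of $f$ is {\bf vertically attracting} if it is attracting for the return map to its vertical line. Let $\Lambda$ be the closure of the set of vertically attracting periodic points in $J_p\times\CC$. When $f$ is Axiom A, this is the union of the saddle basic sets over $J_p$, and \cite[Theorem 1.1]{DH} asserts that
\begin{equation}\label{eq:chain}
\Lambda=\Apt\subseteq\Acc\subseteq\A=W^u(\Lambda)\cap(J_p\times\CC).
\end{equation}

\medskip\noindent{\bf Main result.}
We determine exactly when \eqref{eq:chain} holds with $\Lambda$ disjoint from $J_2$. Vertical expansion is recalled in Section~\ref{sec:background}.

\begin{thm}\label{thm:main}
For a polynomial skew product $f$ of $\Ct$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A(c)\cap J_2=\emptyset$ for each point $c\in C_{J_p}$;
\item[(b)] $f$ is vertically expanding over $J_p$;
\item[(c)] $\Lambda\cap J_2=\emptyset$, and \eqref{eq:chain} holds.
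\end{enumerate}
Under these conditions there are finitely many points $c_1,\dots,c_s\in C_{J_p}$ such that $\Lambda=A(c_1)\sqcup\dots\sqcup A(c_s)$, and $f$ is transitive on each $A(c_i)$. Moreover, $\Lambda$ consists of the closure of the saddle periodic points over $J_p$ and at most finitely many further cycles, which lie over parabolic cycles of $p$.
\end{thm}

Thus $p$ may have recurrent critical points, Cremer points, Siegel disks or parabolic cycles, and $J_p$ need not be locally connected. Condition (a) asks for no uniformity in $c$. It cannot be relaxed to $C_{J_p}\cap J_2=\emptyset$: the product $(z^2,w^2+1/4)$ has $\Lambda=\emptyset$ and $\Apt=S^1\times\{1/2\}$. An example covered by the theorem which is neither Axiom A nor a product is Jonsson's map $(z^2-2,\,w^2+2(2-z))$ \cite[Example 9.7]{J}.

\medskip\noindent{\bf Arbitrary skew products.}
The implication (b) $\Rightarrow$ (c) is a case of a statement with no hypothesis on $f$. Extend $f$ to $X=J_p\times\Ch$. A {\bf trapping region} is an open set $N\subset X$ with $f(\overline N)\subset N$ and $\overline N\cap J_2=\emptyset$. Let $\cB$ be the union of all trapping regions. Equivalently, $X\setminus\cB$ consists of the points from which $J_2$ can be reached by arbitrarily fine pseudo-orbits in $X$. The set $\cB$ replaces the union of the attracting basins of a polynomial, and it equals $X\setminus J_2$ under condition (b).

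\begin{thm}\label{thm:general}
Let $f$ be any polynomial skew product of $\Ct$, and let $\{\Lambda_i\}$ be the chain classes of $f|_X$ which meet $\cB\cap\Ct$.
\begin{enumerate}
\item The $\Lambda_i$ are compact subsets of $\cB\cap\Ct$, and each trapping region meets only finitely many of them.
\item Each $\Lambda_i$ is transitive, and equals $A(c_i)$ for some $c_i\in C_{J_p}\cap\cB$.
\item Saddle periodic points are dense in $\Lambda_i$, unless $\Lambda_i$ is a single cycle over a parabolic cycle of $p$.
\item With $S$ ranging over the compact subsets of $C_{J_p}\cap\cB$,
\begin{gather*}
\bigcup_{c\in C_{J_p}\cap\cB}A(c)=\bigcup_i\Lambda_i=\Lambda\cap\cB,\\
\bigcup_S A(S)=\bigcup_iW^u(\Lambda_i)\cap(J_p\times\CC).
\end{gather*}
\end{enumerate}
\end{thm}

\medskip\noindent{\bf Earlier work and methods.}
The closest work after \cite{DH} is that of Nakane \cite{Na}. He characterized equalities in \eqref{eq:chain} by the way the critical points are distributed among the stable sets of the saddle basic sets. His results also assume Axiom A. Vertical expansion over a general base was studied by Jonsson \cite{J}, Sester \cite{Se} and Sumi \cite{Su}, and in families by Astorg and Bianchi \cite{AB}. The known criterion, Theorem~\ref{thm:J}(2) below, concerns the closure of the union of all critical orbits. The implication (a) $\Rightarrow$ (b) replaces it by a condition on each orbit separately. For chain recurrence of general endomorphisms of $\mathbb{P}^k$, see Taflin \cite{Ta}.

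Axiom A supplies the density of periodic points and the spectral decomposition on which \cite{DH,Na} rely. For general $p$ we have to prove both. The difficulty is that pullbacks of a small disk along $J_p$ need not shrink, so the usual closing and shadowing lemmas are not available. We show that a connected set near a trapping region has a small image as soon as the projection of that image is small, however large its intermediate images may be (Proposition~\ref{prop:thin}). It then suffices to close orbits in the base within a connected set, rather than along a prescribed itinerary. This is done with a form of Ahlfors' islands theorem \cite{Ah}. The use of islands to produce repelling cycles goes back to Baker \cite{Ba}.

\medskip\noindent{\bf Organization of sections.}
Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:trap} treats trapping regions, and Section~\ref{sec:islands} contains the one-dimensional arguments. In Section~\ref{sec:saddle} we prove Theorem~\ref{thm:general}. In Section~\ref{sec:pointwise} we show that (a) implies (b) and complete the proof of Theorem~\ref{thm:main}. Two questions are raised at the end.

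\section{Background}\label{sec:background}

\noindent{\bf Vertical dynamics.}
The map $f$ extends to a finite holomorphic self-map of $\CC\times\Ch$. It is open, and $X$ and $J_2$ are completely invariant. We use the maximum of the Euclidean distance in $z$ and the spherical distance in $w$, and set $\pi(z,w)=z$. Write $f^n(z,w)=(p^n(z),Q^n_z(w))$, and let $\vd{f^n}$ be the norm of the derivative of $Q^n_z$ in the spherical metric. Fix $R_0>0$ with
\begin{equation}\label{eq:escape}
|q_z(w)|\geq2|w|\quad\text{for } z\in J_p,\ |w|\geq R_0 .
\end{equation}
The $\omega$-limit set of $x$ in $X$ is $\omega(x)$, so $A(x)=\omega(x)\cap\Ct$. Two points in one fiber are {\bf asymptotic} if the distance between their iterates tends to $0$. The slice of a set $E$ over $z$ is $E_z$, and a {\bf vertical component} of $E$ is a connected component of a slice. The {\bf vertical $s$-neighborhood} of $E$ is obtained by taking the $s$-neighborhood of each slice in its fiber. Put $\hat C=C_{J_p}\cup(J_p\times\{\infty\})$.

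Let $K_p$ be the filled Julia set of $p$. For $z\in J_p$, let $J_z$ be the boundary of the set of $w$ for which $Q_z^n(w)$ is bounded. We call $Z\subset J_p$ {\bf invariant} if it is compact and nonempty and $p(Z)\subset Z$. We then set
$$X_Z=Z\times\Ch,\qquad C_Z=C_{J_p}\cap X_Z,\qquad J_Z=\overline{\bigcup_{z\in Z}\{z\}\times J_z}.$$
One has $J_2=J_{J_p}$ \cite[Corollary 4.4]{J}. The map $f$ is {\bf vertically expanding over $Z$} if $\vd{f^m}>1$ on $J_Z$ for some $m\geq1$.

\begin{thm}[{\cite[Proposition 2.1, Theorem 3.1, Proposition 3.5]{J}}]\label{thm:J}
Let $Z$ be invariant.
\begin{enumerate}
\item The map $z\mapsto J_z$ is lower semicontinuous, $q_z^{-1}(J_{p(z)})=J_z$, and $\{Q^n_z\}$ is normal precisely off $J_z$.
\item $f$ is vertically expanding over $Z$ if and only if the closure of $\bigcup_{n\geq1}f^n(C_Z)$ is disjoint from $J_Z$.
\item In that case $z\mapsto J_z$ is continuous on $Z$.
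\end{enumerate}
\end{thm}

For comparison, Axiom A amounts to vertical expansion over $J_p$, together with hyperbolicity of $p$ and vertical expansion over its attracting cycles \cite[Theorem 8.2]{J}.

For $E$ open in $X_Z$ and disjoint from $J_Z$, let $\rho_E$ be the density of the hyperbolic metric of the vertical components of $E$ with respect to the spherical metric. By lower semicontinuity and compactness, each $J_z$ contains three points whose mutual distances are bounded below independently of $z$. Hence:
\begin{itemize}
\item[(H)] $\rho_E$ is bounded away from $0$ on $E$, and is bounded on compact subsets of $E$.
\end{itemize}

\medskip\noindent{\bf The base polynomial.}
Let $\cP$ be the finite, possibly empty, set of parabolic periodic points of $p$. Let $h$ be the branch of $p^{-1}$ near $\cP$ with $h(\cP)=\cP$. The first fact below follows from Sullivan's theorem and the classification of Fatou components, and the second from the Leau--Fatou flower theorem; see \cite{Mi}. The third follows from the Schwarz lemma in degree one, and from the straightening theorem \cite{DoH} in higher degree.
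\begin{itemize}
\item[(P1)] If $K\subset\CC$ is closed and disjoint from $J_p$, the closure of $\bigcup_{n\geq0}p^n(K)$ is disjoint from $J_p\setminus\cP$.
\item[(P2)] There is a compact neighborhood $O$ of $\cP$ in $J_p$ on which $h\circ p=\mathrm{id}$, and on which the iterates $h^j$ are defined, are equicontinuous, and tend uniformly to $\cP$. In particular, a forward orbit contained in $O$ is contained in $\cP$.
\item[(P3)] A proper holomorphic map $I\to D$ between bounded simply connected domains $I\Subset D$ has a repelling cycle.
\end{itemize}

\medskip\noindent{\bf Chain recurrence.}
For $x,y\in X$, write $x\ch y$ if for each $\eps>0$ there are points $x=x_0,\dots,x_n=y$ of $X$, with $n\geq1$ and $\dist(f(x_j),x_{j+1})<\eps$. This relation is closed and transitive. The points with $x\ch x$ are {\bf chain recurrent}, and the relation ``$x\ch y$ and $y\ch x$'' divides them into {\bf chain classes}. We use these standard facts about maps of compact metric spaces \cite{Ak}.
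\begin{itemize}
\item[(C1)] A chain class $M$ is compact, $f(M)=M$, and chains between its points can be chosen inside $M$.
\item[(C2)] The limit points of a forward orbit, or of a backward orbit, lie in a single chain class.
\item[(C3)] If $N$ is open, $f(\overline N)\subset N$, $x\in N$ and $x\ch y$, then $y\in f(\overline N)$. If $R=f(R)$ is compact and attracts a neighborhood of itself uniformly, $x\in R$ and $x\ch y$, then $y\in R$.
\end{itemize}

\section{Trapping regions}\label{sec:trap}

Let $Z$ be invariant. A {\bf trapping region over $Z$} is an open subset $N$ of $X_Z$ with $f(\overline N)\subset N$ and $\overline N\cap J_Z=\emptyset$. Let $\cB_Z$ be the union of these regions. Finite unions and preimages in $X_Z$ of trapping regions are again trapping regions. Hence $f^{-1}(\cB_Z)\cap X_Z=\cB_Z$, and each compact subset of $\cB_Z$ lies in one trapping region.

\medskip\noindent{\bf Contraction.}
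For hyperbolic composition sequences, an estimate of the following kind is due to Comerford \cite[Theorem 4.1]{Co}. We use the argument of Earle and Hamilton \cite{EH}, which needs no hyperbolicity.

\begin{lem}\label{lem:contract}
For each trapping region $N$ over $Z$ there are $\kappa>0$ and $\theta<1$ such that $\vd{f^n}\leq\kappa\theta^n$ on $\overline N$ for all $n$. Consequently, any two points in a vertical component of $\cB_Z$ are asymptotic.
\end{lem}

\begin{proof}
Choose an open set $N'$ with $f(\overline N)\subset N'\Subset N$. Given $z\in Z$, rotate the sphere so that a point of $J_z$ is at infinity. Then $N_z$ lies in a disk $D(0,t)$ and contains the Euclidean $s$-neighborhood of $N'_z$, where $s,t>0$ do not depend on $z$. If $\phi$ maps the unit disk holomorphically into $N'_z$, then $\phi+\frac{s}{2t}(\phi-\phi(0))$ maps it into $N_z$. Hence $\rho_N\leq\theta\rho_{N'}$ on $N'$, with $\theta=(1+\frac{s}{2t})^{-1}$.

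Since $q_z(N_z)\subset N'_{p(z)}$, the map $f$ contracts $\rho_N$ by the factor $\theta$. By (H) the estimate holds on $f(\overline N)$, and therefore on $\overline N$. For the last statement, join the two points by a vertical path of finite length in $\cB_Z$. This path lies in a trapping region.
\end{proof}

\begin{lem}\label{lem:expand}
If $f$ is vertically expanding over $Z$, there is a trapping region over $Z$ which every orbit in $X_Z\setminus J_Z$ enters. In particular $\cB_Z=X_Z\setminus J_Z$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:J}, the function $\delta(z,w)=\dist(w,J_z)$ is continuous on $X_Z$, and each $\delta\circ f^j$ vanishes exactly on $J_Z$. Choose $m$ with $\vd{f^m}\geq4$ on $J_Z$. By compactness, the critical values of $Q^m_z$ stay a definite distance from $J_{p^m(z)}$. So on disks of a fixed small radius centered on $J_{p^m(z)}$, all inverse branches of $Q^m_z$ exist and contract by a factor at most $1/2$. Thus $\delta\circ f^m\geq2\delta$ near $J_Z$.

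The product $\Delta=\prod_{j=0}^{m-1}\delta\circ f^j$ therefore satisfies $\Delta\circ f\geq2\Delta$ on $\{\Delta\leq\eps_1\}$, for some $\eps_1>0$. On the compact set $\{\Delta\geq\eps_1\}$ we have $\Delta\circ f\geq\eps_2>0$. Take $N=\{\Delta>\eps\}$ with $0<\eps<\min(\eps_1,\eps_2)$.
\end{proof}

\medskip\noindent{\bf Critical points in vertical components.}
The next lemma is Fatou's argument for attracting basins; compare \cite[Proposition 3.8]{DH}.

\begin{lem}\label{lem:crit}
Let $E\subset X_Z\setminus J_Z$ be open in $X_Z$, with $f^{-1}(E)\cap X_Z=E$. Suppose the orbit of $y$ is relatively compact in $E$ and $\vd{f^n(y)}\to0$. Then for some $j\geq0$, the vertical component of $E$ containing $f^j(y)$ meets $\hat C$.
\end{lem}

\begin{proof}
Each vertical component is mapped properly onto a vertical component. If those along the orbit of $y$ all avoid $\hat C$, these maps are coverings, hence local isometries for $\rho_E$. By (H), $\vd{f^n(y)}$ is then bounded below.
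\end{proof}

\begin{rem}\label{rem:persist}
Suppose $f^j(y)$ and $c\in\hat C$ lie in one vertical component of $E$. The set $E$ is open and the critical points of $q_z$ vary continuously with $z$. So for $y'\in X_Z$ near $y$, the point $f^j(y')$ is joined to some $c'\in\hat C$ by a vertical path of bounded length in a fixed compact subset of $E$, where $c'\to c$ as $y'\to y$.
\end{rem}

\medskip\noindent{\bf Moving the base point.}
Now fix a trapping region $N$ over $J_p$, and put $T=f(\overline N)$. Choose a small $r>0$ such that $N$ contains the closed $3r$-neighborhood of $T$ in $X$. By Lemma~\ref{lem:contract},
\begin{itemize}
\item[$(\ast)$] a point of $T$ is asymptotic, at a uniform rate, to every point of its fiber within distance $r$.
\end{itemize}

\begin{lem}\label{lem:follow}
For each $\eps>0$ there is $\delta>0$ with this property. If $x\in T$ and $x'\in X$ satisfy $\dist(x,x')<\delta$, and $|\pi f^j(x)-\pi f^j(x')|<\delta$ for $0\leq j\leq n$, then $\dist(f^n(x),f^n(x'))<\eps$.
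\end{lem}

\begin{proof}
Take $m$ with $\kappa\theta^m\leq1/2$. Take $\eps'<r$ such that $\eps'$-close points of $X$ stay $\eps$-close for $m$ iterates. Take $\delta<\eps'$ such that $f^m$ sends $\delta$-close points of $X$ to $\eps'/2$-close points. Suppose $(z,w)\in T$ and $(z',w')\in X$ are $\eps'$-close, with $|z-z'|<\delta$. Comparing both with $(z,w')$ shows that their images under $f^m$ are $\eps'$-close. The lemma follows by induction.
\end{proof}

The next statement allows the base points to leave $J_p$ and to separate from one another. Let $T_s$ be the closed $s$-neighborhood of $T$ in $\CC\times\Ch$.

\begin{prop}\label{prop:thin}
Let $b\in J_p\setminus\cP$ and $\eps>0$. There are an integer $m$ and a disk $B=B(b,\eps)$ centered at $b$, of radius less than $\eps$, with this property. If $\Gamma\subset T_r$ is connected, $n\geq m$ and $p^n(\pi\Gamma)\subset B$, then $\diam f^n(\Gamma)<\eps$.
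\end{prop}

\begin{proof}
Choose $\eta\in(0,r)$ so that $f$ sends $\eta$-close points of $T_{2r}$ to $r$-close points. If $x\in T_r$ and $\dist(\pi x,J_p)<\eta$, then $x$ is $\eta$-close to a point of $X\cap T_{2r}\subset N$, and so $f(x)\in T_r$. By (P1), we may take $B$ disjoint from the forward orbit of $\{z:\dist(z,J_p)\geq\eta\}$. For $\Gamma$ and $n$ as in the statement, it follows that $f^j(\Gamma)\subset T_r$ for $0\leq j\leq n$.

Cover $\Ch$ by $\ell$ open round disks of diameter less than $r$, and fix $m$ with $\ell\kappa\theta^mr<\eps/3$. Choose $\delta<r$ so that $f^m$ sends $\delta$-close points of $T_{2r}$ to $\eps/3$-close points. Shrink $B$ so that each component of $p^{-m}(B)$ lies within $\delta$ of a point of $p^{-m}(b)$.

The connected set $\Gamma'=f^{n-m}(\Gamma)$ then projects into the $\delta$-neighborhood of one point $b'\in p^{-m}(b)\subset J_p$. Move $\Gamma'$ horizontally to a connected set $\Gamma''\subset T_{2r}$ in the fiber over $b'$. In this fiber, those of our $\ell$ disks which meet $\Gamma''$ lie in $N$ and have connected union. Lemma~\ref{lem:contract} gives $\diam f^m(\Gamma'')<\eps/3$, and so $\diam f^m(\Gamma')<\eps$.
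\end{proof}

\section{Islands in the base}\label{sec:islands}

This section concerns $p$ alone. Let $U$ and $B$ be open disks, and let $a\in U\cap J_p$. Suppose that $a_k\to a$ and $n_k\to\infty$, put $g_k=p^{n_k}$, and assume that the points $g_k(a_k)$ remain in a compact subset of $B$. Let $V_k$ be the component of $U\cap g_k^{-1}(B)$ containing $a_k$. Note that $g_k(U\cap\partial V_k)\subset\partial B$. We write $\sigma$ for the Euclidean area form.

\begin{lem}\label{lem:area}
The area of $B\setminus g_k(V_k)$ tends to $0$.
\end{lem}

\begin{proof}
Let $G>0$ be the Green function of $B$, and set
$$\phi_k(\zeta)=\int_{B\setminus g_k(V_k)}G(\zeta,\cdot)\,\sigma .$$
This function is harmonic on $g_k(V_k)$. It is dominated by $\int_BG(\zeta,\cdot)\,\sigma$, which is bounded and tends to $0$ at $\partial B$. Define $u_k=\phi_k\circ g_k$ on $V_k$ and $u_k=0$ on $U\setminus V_k$. The $u_k$ are nonnegative, subharmonic and uniformly bounded on $U$.

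The decreasing limit $u=\lim_m(\sup_{k\geq m}u_k)^*$, where the star denotes upper semicontinuous regularization, is subharmonic, and $u(a)\geq\limsup u_k(a_k)$. It vanishes on $U\setminus K_p$, because $g_k\to\infty$ locally uniformly there. A connected set with more than one point is non-thin at each point of its closure \cite[Theorem 3.8.3]{Ra}. For the set $\CC\setminus K_p$, this says that $u(a)$ is the upper limit of $u(z)$ as $z\to a$ outside $K_p$. So $u(a)=0$, and $\phi_k(g_k(a_k))\to0$. Since $G(g_k(a_k),\xi)$ is at least a fixed multiple of $\dist(\xi,\partial B)$, the lemma follows.
\end{proof}

An {\bf island} over a disk $D$ is a component of $g_k^{-1}(D)$. It is simply connected, and $g_k$ maps it properly onto $D$. We need islands inside the particular component $V_k$, so we give a proof, by Ahlfors' length--area method \cite{Ah}.

\begin{prop}\label{prop:islands}
Let $D_1,D_2\Subset B$ be disks with disjoint closures. For all large $k$, the set $V_k$ contains an island over $D_1$ or over $D_2$.
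\end{prop}

\begin{proof}
We first construct two $1$-forms which do not depend on $k$. Put $\Sigma=B\setminus(\overline{D_1}\cup\overline{D_2})$. Let $\beta\geq0$ be a smooth $2$-form of mass $\area(B)$, compactly supported in a small disk in $\Sigma$. There is a smooth $1$-form $\eta$ on $\overline B$, vanishing at every point of $\partial B$, with $d\eta=\sigma-\beta$. Indeed, for a radial bump form in place of $\beta$ one can take $\eta=\psi(t)\,d\vartheta$ in polar coordinates, and two bump forms of equal mass differ by the differential of a compactly supported form.

Let $\tau:\tilde\Sigma\to\Sigma$ be the universal cover. Its deck group is free on two generators. Lift $\beta$ to a form $\beta_1$ on one sheet, and set $\beta_\gamma=\gamma_*\beta_1$ for each deck transformation $\gamma$. For each $s$ among the generators and their inverses, choose a compactly supported form $\alpha_s$ on $\tilde\Sigma$ with $d\alpha_s=\beta_1-\beta_s$. Let
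$$\alpha=\sum\gamma_*\alpha_s,$$
summed over the pairs $(\gamma,s)$ for which the reduced word $\gamma s$ is longer than $\gamma$. The sum is locally finite with bounded overlap. Thus $\alpha$ is bounded for the lifted Euclidean metric, and its support projects into a compact subset of $\Sigma$. In $d\alpha$, each $\beta_\gamma$ occurs at least three times with a plus sign and at most once with a minus sign. Hence $d\alpha\geq\tau^*\beta$.

Suppose that $V=V_k$ contains no island over $D_1$ or $D_2$, and write $g=g_k$. By the maximum principle, the interior of a Jordan curve in $V\cap g^{-1}(\Sigma)$ lies in $V$. If this interior met $g^{-1}(\overline{D_i})$, it would meet, and hence contain, an island over $D_i$. So the components of $V\cap g^{-1}(\Sigma)$ are simply connected, and $g$ lifts on them to a map $\tilde g$ into $\tilde\Sigma$.

Extend $g^*\eta$ by zero outside $V$, and $\tilde g^*\alpha$ by zero outside $V\cap g^{-1}(\Sigma)$. Their sum $\lambda$ is a locally Lipschitz $1$-form on $U$, and almost everywhere
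$$|\lambda|\leq L\,|g'|\,1_V,\qquad d\lambda\geq|g'|^2\,1_V\,\sigma,$$
with $L$ independent of $k$. Fix $t_1$ with $D(a,t_1)\subset U$, and let $S_k(t)=\int_{V\cap D(a,t)}|g'|^2\sigma$. Stokes' theorem and the Cauchy--Schwarz inequality give $S_k(t)^2\leq2\pi L^2\,t\,S_k'(t)$ for almost every $t<t_1$. Integrating, we obtain
$$S_k(t_0)\log(t_1/t_0)\leq2\pi L^2\qquad(0<t_0<t_1).$$
Choose $t_0$ so small that this forces $S_k(t_0)\leq\frac12\area(B)$. By Lemma~\ref{lem:area}, applied with $D(a,t_0)$ in place of $U$, this is possible for only finitely many $k$.
\end{proof}

\medskip\noindent{\bf A closing lemma.}
The cycle found next need not shadow the orbit of $a_k$ at intermediate times.

\begin{prop}\label{prop:closing}
Suppose that $a\in J_p\setminus\cP$, that $U=B$ is centered at $a$, and that $g_k(a_k)\to a$. Then for infinitely many $k$, the map $g_k$ has a repelling cycle contained in $V_k$.
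\end{prop}

\begin{proof}
Let $B'\Subset B$ be a disk centered at $a$. Let $Y$ be the set of subsequential limits of sequences $a_k'\in V_k\cap g_k^{-1}(B')$.

Suppose first that $Y\cap B\cap J_p$ contains a point $a'\neq a$, and pass to the corresponding subsequence. Take disks $D_1,D_2\Subset B$ with disjoint closures, centered at $a$ and $a'$. Apply Proposition~\ref{prop:islands} at $a$ and at $a'$, with smaller disks in the role of $U$. For large $k$ we obtain islands $I_1\Subset D_1$ and $I_2\Subset D_2$, both contained in $V_k$, each over $D_1$ or $D_2$. If some $I_i$ is an island over $D_i$, apply (P3) to $g_k:I_i\to D_i$. Otherwise apply it to $g_k^2:I\to D_1$, where $I$ is a component of $g_k^{-1}(I_2)$ in $I_1$.

Suppose next that $Y\cap B\cap J_p=\{a\}$. For large $k$, the sets $V_k\cap g_k^{-1}(B')\cap\partial B'$ then lie in a fixed compact set $K$ disjoint from $J_p$. By (P1), some disk $B''\subset B'$ centered at $a$ avoids the forward orbit of $K$. Let $I_k$ be the island over $B''$ containing $a_k$. If a path in $I_k$ starting at $a_k$ reached $\partial B'$, its first point there would belong to $K$. So $I_k\subset V_k\cap B'$.

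A limit of points of $I_k\setminus K_p$ lies in $K_p$, because $g_k$ is bounded on $I_k$. It therefore lies in $J_p$, and so equals $a$. Define
$$v_k(\zeta)=\max\{\log|z-a| : z\in I_k,\ g_k(z)=\zeta\},\qquad\zeta\in B''.$$
As $g_k:I_k\to B''$ is proper, these functions are subharmonic. They are uniformly bounded above, and tend uniformly to $-\infty$ on the nonempty open set $B''\setminus K_p$. Hence they tend to $-\infty$ locally uniformly on $B''$. Fix a disk $D\Subset B''$ centered at $a$. For large $k$, the islands over $D$ inside $I_k$ are relatively compact in $D$, and (P3) applies.
\end{proof}

\section{Saddle sets and the accumulation of the critical locus}\label{sec:saddle}

Fix a trapping region $N$ over $J_p$, with $T$ and $r$ as in Section~\ref{sec:trap}. By (C3), every chain class which meets $N$ is contained in $T$.

\medskip\noindent{\bf Replacing chains by orbits.}
For $x\in T$, consider the prolongational limit set
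$$R(x)=\{\lim f^{n_k}(x_k): x_k\in X,\ x_k\to x,\ n_k\to\infty\}.$$
It is compact, $\omega(x)\subset R(x)\subset T$, and $f(R(x))=R(x)$. Since $f|_X$ is open, $R(f(x))=R(x)$. Also $y\in R(x)$ implies $x\ch y$.

\begin{lem}\label{lem:spread}
Let $B=B(b,\eps)$ be as in Proposition~\ref{prop:thin}. Let $x\in T$ and $y\in R(x)$, with $\pi(y)\in B$.
\begin{enumerate}
\item Given distinct $z_1,z_2\in B\cap J_p$, there are $x'\in X$ arbitrarily close to $x$, and $n$ arbitrarily large, such that $f^n(x')$ lies over $z_1$ or $z_2$ and within $2\eps$ of $y$.
\item Over every $z\in B\cap J_p$ there is a point of $R(x)$ at distance at most $2\eps$ from $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $y=\lim f^{n_k}(a_k,w_k)$ with $(a_k,w_k)\to x$. Let $U$ be a disk of arbitrarily small radius about $a=\pi(x)$, and define $V_k$ as in Section~\ref{sec:islands}. For large $k$, Proposition~\ref{prop:thin} shows that $f^{n_k}(V_k\times\{w_k\})$ lies within $2\eps$ of $y$. By Proposition~\ref{prop:islands}, some point of $V_k$ is mapped by $p^{n_k}$ to $z_1$ or $z_2$. This point belongs to $J_p$, which proves (1). Since $J_p$ is perfect, we obtain (2) by letting $z_1,z_2\to z$.
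\end{proof}

\begin{prop}\label{prop:lsc}
For each $x\in T$, the map $z\mapsto R(x)_z$ is lower semicontinuous on $J_p$.
\end{prop}

\begin{proof}
Put $R=R(x)$. Call $y\in R$ an \emph{open point} if $\pi$ maps each neighborhood of $y$ in $R$ onto a neighborhood of $\pi(y)$ in $J_p$. We must show that all points of $R$ are open. Those not over $\cP$ are open by Lemma~\ref{lem:spread}(2).

If $y$ is open, so is $f(y)$. Moreover $R(y)\subset R$ by $(\ast)$, because every point of $X$ near $y$ is within $r$ of a point of $R$ in its own fiber.

Now let $y\in R$ lie over $b\in\cP$. Write $y=\lim f^{n_k}(x_k)$ with $x_k\to x$. Replacing $x$ by $f(x)$, we may assume $x_k\in T$. Put $b_k=\pi f^{n_k}(x_k)$, and let $j_k\leq n_k$ be the largest integer such that
$$\pi f^{n_k-j}(x_k)=h^j(b_k)\quad\text{for }0\leq j\leq j_k.$$
Pass to a subsequence along which $y_k=f^{n_k-j_k}(x_k)$ converges to a point $y^*$, and each of $j_k$ and $n_k-j_k$ is constant or tends to infinity. By (P2), $y^*$ lies over $\cP$.

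If $n_k-j_k$ is constant, then $y^*$ is an iterate of $x$, and $j_k\to\infty$. If $n_k-j_k\to\infty$, a limit point of $f^{n_k-j_k-1}(x_k)$ is a preimage of $y^*$ in $R$. By the maximality of $j_k$ it does not lie over $\cP$, so $y^*$ is open. If in this case $j_k$ is constant, then $y$ is an iterate of $y^*$ and is open too.

In the cases that remain, $j_k\to\infty$ and $R(y^*)\subset R$. For $z\in J_p$ near $b$, let $y_k'$ be obtained from $y_k$ by changing the first coordinate to $h^{j_k}(z)$. By (P2), $y_k'\to y^*$. So each limit point of $f^{j_k}(y_k')$ is a point of $R$ over $z$. By Lemma~\ref{lem:follow} and the equicontinuity of the $h^j$, this point is as close to $y$ as we wish when $z$ is close enough to $b$. Thus $y$ is open.
\end{proof}

\begin{cor}\label{cor:class}
Let $M\subset T$ be a chain class and $x\in M$. Then $M\subset R(x)$. A point $y\in R(x)$ belongs to $M$ if $\omega(y)$ meets $M$.
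\end{cor}

\begin{proof}
By Proposition~\ref{prop:lsc}, the vertical $r$-neighborhood of $R(x)$ is a neighborhood of $R(x)$ in $X$. By $(\ast)$, it is attracted uniformly to $R(x)$. Since $\omega(x)\subset M\cap R(x)$, (C3) gives $M\subset R(x)$. A point $y$ as in the second statement satisfies $x\ch y\ch x$.
\end{proof}

\medskip\noindent{\bf Spectral decomposition.}

\begin{lem}\label{lem:finite}
The set $T$ contains only finitely many chain classes. Those contained in $\pi^{-1}(\cP)$ are single cycles.
\end{lem}

\begin{proof}
Cover $T\cap\pi^{-1}(\cP)$ by finitely many vertical disks in $N$. The diameters of their images tend to $0$, so $\bigcap_nf^n(T\cap\pi^{-1}(\cP))$ is finite. By (C1), every class in $T\cap\pi^{-1}(\cP)$ is a cycle in this finite set.

By (P2), every other class has a point which does not lie over $O$. If there were infinitely many classes, we could therefore choose points $x_i$ in distinct classes, converging to a point over some $b\notin\cP$. We have $x_i\in R(x_i)$ by Corollary~\ref{cor:class}. Apply Lemma~\ref{lem:spread}(2) with $\eps=r/4$. For large $i$ and $j$, the set $R(x_i)$ contains a point in the fiber of $x_j$ and within $r$ of $x_j$. Then $\omega(x_j)\subset R(x_i)$ by $(\ast)$, so $x_i\ch x_j$. By symmetry $x_j\ch x_i$, a contradiction.
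\end{proof}

\begin{prop}\label{prop:dense}
Let $M\subset T\cap\Ct$ be a chain class not contained in $\pi^{-1}(\cP)$. Then saddle periodic points are dense in $M$.
\end{prop}

\begin{proof}
Let $x=(a,w)\in M$, and assume first that $a\notin\cP$. Since $x\in R(x)$, there are $x_k\to x$ and $n_k\to\infty$ with $f^{n_k}(x_k)\to x$. Given $\eps<r$, take $U=B=B(a,\eps/4)$ and $a_k=\pi(x_k)$, and define $V_k$ as in Section~\ref{sec:islands}. Let $D$ be the spherical disk of radius $\eps$ about $w$.

For large $k$, the connected set $V_k\times D\subset T_r$ contains $x_k$. By Proposition~\ref{prop:thin}, for every $\zeta\in V_k$ the map $Q^{n_k}_\zeta$ sends $D$ into the concentric disk of radius $\eps/2$. Proposition~\ref{prop:closing} provides such a $k$ and a repelling cycle of $p^{n_k}$ in $V_k$. The return map over a point of this cycle sends $D$ into a compact subset of $D$, so it has an attracting fixed point there. This is a saddle periodic point within $\eps$ of $x$. It is chain recurrent and lies in $N$. By Lemma~\ref{lem:finite}, it belongs to $M$ when $\eps$ is small.

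It remains to show that a point $x\in M$ over $\cP$ is a limit of points of $M$ not over $\cP$. Choose $y\in M$ not over $\cP$, and write $y=\lim f^{n_k}(x_k)$ with $x_k\to x$. Take an open neighborhood $O'$ of $\cP$ in $J_p$ such that $\pi(y)\notin\overline{O'}$ and $O'\cup p(O')\subset O$. Let $j_k\leq n_k$ be the first time at which the orbit of $\pi(x_k)$ leaves $O'$. Then $j_k\to\infty$, and we may assume $f^{j_k}(x_k)\to y'$. We have $x\ch y'$, and either $y'=y$ or $y'\ch y$. Hence $y'\in M$, and $z'=\pi(y')\in O\setminus\cP$.

Set $z_k=h^{j_k}(z')\notin\cP$. Since $\pi f^i(x_k)=h^{j_k-i}(\pi f^{j_k}(x_k))$ for $i\leq j_k$, equicontinuity gives
$$\max_{0\leq i\leq j_k}|p^i(z_k)-\pi f^i(x_k)|\to0 .$$
In particular $z_k\to a$. By Proposition~\ref{prop:lsc} there are points $x_k'\in R(x)$ over $z_k$ with $x_k'\to x$. Lemma~\ref{lem:follow} shows that $f^{j_k}(x_k')\to y'$. These points lie in the fiber of $y'$, so for large $k$ they are asymptotic to $y'$. By Corollary~\ref{cor:class}, $x_k'\in M$.
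\end{proof}

\begin{prop}\label{prop:transitive}
Each chain class $M\subset T\cap\Ct$ contains a point $x$ with $\omega(x)=M$.
\end{prop}

\begin{proof}
We know that periodic points are dense in $M$. So an isolated point of $M$ is periodic, and all points of its cycle are isolated, because $f$ is injective on periodic points. By (C1), $M$ is then equal to this cycle. We may thus assume that $M$ is perfect.

Let $W_1,W_2$ be nonempty open subsets of $M$. Choose $x\in W_1$, and $y\in W_2$ not over $\cP$. Then $y\in R(x)$. Choose distinct periodic points $y_1,y_2\in W_2$ very close to $y$. By $(\ast)$ they lie in different fibers. Lemma~\ref{lem:spread}(1), with $b=\pi(y)$ and $\eps=r/4$, yields points $x'$ arbitrarily close to $x$ having an iterate asymptotic to $y_1$ or $y_2$.

By Proposition~\ref{prop:lsc}, the fiber of $x'$ contains a point $x''\in R(x)$ close to $x$, and $x''$ is asymptotic to $x'$. By Corollary~\ref{cor:class}, $x''\in M$. Thus $W_1$ contains a point whose orbit visits $W_2$ infinitely often. Baire's theorem completes the proof.
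\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{thm:general}.}
By (C3), each $\Lambda_i$ is contained in every trapping region that it meets. By \eqref{eq:escape} and (C3), a chain class which meets $\{|w|>R_0\}$ is contained in $J_p\times\{\infty\}$. So the $\Lambda_i$ are compact in $\cB\cap\Ct$. Lemma~\ref{lem:finite} and Proposition~\ref{prop:dense} now give (1) and (3).

By Proposition~\ref{prop:transitive}, $\Lambda_i=\omega(x)$ for some $x\in\Lambda_i$. By Lemmas~\ref{lem:contract} and \ref{lem:crit}, with $E=\cB$, an iterate of $x$ is asymptotic to a point $c_i\in\hat C\cap\cB$. Since $\Lambda_i$ is bounded, $c_i\in C_{J_p}$. This proves (2).

Periodic points are dense in each $\Lambda_i$, and they are vertically attracting by Lemma~\ref{lem:contract}. Conversely, all points of $\Lambda$ are chain recurrent. Hence $\bigcup\Lambda_i=\Lambda\cap\cB$. For $c\in\cB$, the set $\omega(c)$ lies in a chain class in $\cB$. With (2), this proves the first line of (4).

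Let $S\subset C_{J_p}\cap\cB$ be compact and $y\in A(S)$. Choose a trapping region $N\supset S$. A diagonal argument gives a backward orbit of $y$ in $f(\overline N)$, which is bounded by \eqref{eq:escape}. By (C2), it tends to some $\Lambda_i$.

For the reverse inclusion we argue as in \cite[Lemma 3.11]{DH}. Let $y\in J_p\times\CC$ have a backward orbit $(y_{-k})$ tending to $\Lambda_i$. Restrict $k$ to a subsequence along which $y_{-k}\to y^*\in\Lambda_i$. As above, some $f^j(y^*)$ shares a vertical component of $\cB$ with a point $c\in C_{J_p}$. By Remark~\ref{rem:persist}, for large $k$ the points $f^j(y_{-k})$ are joined to critical points $c_k'\to c$ by vertical paths of bounded length in a single trapping region. Lemma~\ref{lem:contract} gives $f^{k-j}(c_k')\to y$. So $y\in A(S)$ for $S=\{c\}\cup\{c_k'\}$.
\qed

\section{Individual critical orbits and vertical expansion}\label{sec:pointwise}

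Until the final proof, we assume condition (a) of Theorem~\ref{thm:main}. Put $F=X\setminus J_2$. Call a point or subset of $X$ {\bf confined} if the closure of its forward orbit lies in $F$. Because $J_2$ is completely invariant, a point $y$ is confined as soon as $\omega(y)\subset F$, and a compact set is confined as soon as one of its images is. Thus each point of $\hat C$ is confined. We have to show that the set $C_{J_p}$ is confined.

\begin{lem}\label{lem:thicken}
If $Y$ is confined, so is its vertical $s$-neighborhood for some $s>0$.
\end{lem}

\begin{proof}
We may assume that $Y$ is compact and $f(Y)\subset Y$. Let $2t=\dist(Y,J_2)$. The map $f$ does not expand $\rho_F$. So by (H) there is $L\geq1$ with $\vd{f^n}\leq L$ on the $t$-neighborhood of $Y$ in $X$, for all $n$. Take $s=t/L$.
\end{proof}

\medskip\noindent{\bf Good subsets of the base.}
Call an invariant set $Z\subset J_p$ {\bf good} if $C_Z$ is confined.

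\begin{lem}\label{lem:good}
An invariant set $Z$ is good if and only if $\vd{f^m}>1$ on $J_2\cap X_Z$ for some $m$. In that case $\cB_Z=F\cap X_Z$.
\end{lem}

\begin{proof}
Either condition implies vertical expansion over $Z$, the first by Theorem~\ref{thm:J}(2). So $\cB_Z=X_Z\setminus J_Z$ by Lemma~\ref{lem:expand}. By Lemmas~\ref{lem:contract} and \ref{lem:crit}, each point of $\cB_Z$ has an iterate asymptotic to a point of $\hat C$, and therefore is not in $J_2$. Hence $J_2\cap X_Z=J_Z$. This gives the second condition and the formula for $\cB_Z$. It also gives the first condition, since the compact set $C_Z\subset X_Z\setminus J_Z$ lies in a trapping region over $Z$.
\end{proof}

\begin{lem}\label{lem:transitivebase}
If $y\in X_Z$ is confined and the $\omega$-limit set of $\pi(y)$ is $Z$, then $y$ has a confined neighborhood in $X_Z$. In particular, every minimal set of $p|_{J_p}$ is good.
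\end{lem}

\begin{proof}
The set $Y=\omega(y)$ is confined and projects onto $Z$. Take $s$ from Lemma~\ref{lem:thicken}, and write $Y$ as a finite union of compact sets of diameter less than $s/2$. The projection of one of these, say $Y'$, has nonempty interior $W$ in $Z$. Choose $(z,w)\in Y'$ with $z\in W$, and let $D$ be the spherical disk of radius $s/2$ about $w$. Then $W\times D$ lies in the vertical $s$-neighborhood of $Y$, so it is confined. It is open in $X_Z$, and the orbit of $y$ enters it. This proves the first assertion. The second follows by the compactness of $C_Z$.
\end{proof}

\begin{lem}\label{lem:confined}
Let $y$ be a confined point.
\begin{enumerate}
\item Every point in the vertical component of $F$ containing $y$ is asymptotic to $y$.
\item Some $f^j(y)$, $j\geq0$, shares a vertical component of $F$ with a point of $\hat C$.
\item Each point of $X$ sufficiently close to $y$ is confined.
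\end{enumerate}
\end{lem}

\begin{proof}
Let $Y\subset\omega(y)$ be a minimal set of $f$. Its projection $Z$ is minimal, hence good, and $Y\subset\cB_Z$ by Lemma~\ref{lem:good}. By Lemma~\ref{lem:contract} and (H), there are $m\geq1$ and $t>0$ such that $f^m$ contracts $\rho_F$ by a factor at most $1/2$ at each point of the $2t$-neighborhood of $Y$ in $X$.

Let $D$ be a small $\rho_F$-ball about $y$ in its fiber. By (H), all images of $D$ have spherical diameter less than $t$. The orbit of $y$ comes within $t$ of $Y$ infinitely often, and $f$ never expands $\rho_F$. Hence $\diam f^n(D)\to0$. The iterates are normal on the vertical component of $y$, so all their limit functions there are constant. This proves (1), and shows that $\vd{f^n(y)}\to0$.

Now Lemma~\ref{lem:crit} gives (2). By Remark~\ref{rem:persist}, each $y'$ near $y$ has an iterate in the vertical component of some $c'\in\hat C$. By (1), applied to $c'$, we have $\omega(y')=\omega(c')\subset F$. This proves (3).
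\end{proof}

\begin{prop}\label{prop:good}
The set $J_p$ is good.
\end{prop}

\begin{proof}
Suppose not. If the inequality in Lemma~\ref{lem:good} holds over $Z$, it holds over a neighborhood of $Z$. So the intersection of a nested family of invariant sets which are not good is again not good. By Zorn's lemma there is an invariant set $Z$ which is not good, while all its proper invariant subsets are good.

\emph{Step 1: some $z^*\in Z$ has $\omega$-limit set $Z$.}
The function $\log\vd{f}$ is continuous on $J_2$, since $J_2$ contains no critical point. For each $m$ there is a point of $J_2\cap X_Z$ at which $\vd{f^m}\leq1$. Take a limit of the uniform measures on these orbit segments, and then an ergodic component. We obtain an ergodic invariant probability measure $\nu$ on $J_2\cap X_Z$ with $\int\log\vd{f}\,d\nu\leq0$. By Lemma~\ref{lem:good}, the projection of its support is not good, so it equals $Z$. Let $z^*$ be the projection of a $\nu$-generic point.

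\smallskip
Let $\cE$ be the set of confined points of $X_Z$ which have no confined neighborhood in $X_Z$, and put $C^*=\cE\cap C_Z$. The set $C^*$ is compact. It is nonempty, because $Z$ is not good.

\emph{Step 2: if $y\in\cE$, and $f^j(y)$ shares a vertical component of $F$ with $c\in\hat C$, then $c\in C^*$.}
Otherwise $c$ has a confined neighborhood $W$ in $X_Z$; for $c$ at infinity this follows from \eqref{eq:escape}. Apply Lemma~\ref{lem:thicken} to $Y=\bigcup_{n\geq0}f^n(W)$, obtaining $s$. By Lemma~\ref{lem:confined}(1), $\dist(f^{n+j}(y),f^n(c))<s$ for some $n$. By Remark~\ref{rem:persist} and continuity, $f^{n+j}$ maps a compact neighborhood of $y$ in $X_Z$ into the vertical $s$-neighborhood of $Y$. This contradicts $y\in\cE$.

\emph{Step 3: $C^*$ is confined.}
Apply Lemma~\ref{lem:confined}(2) to the points $f(c)$, $c\in C^*$. By Remark~\ref{rem:persist} and compactness, there is $j_0$ such that for each $c\in C^*$, some $f^j(c)$ with $1\leq j\leq j_0$ shares a vertical component with a point of $\hat C$. By Step 2 that point is in $C^*$. It follows that
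$$Z'=\bigcup_{0\leq j<j_0}p^j(\pi C^*)$$
is an invariant subset of $Z$. By Lemma~\ref{lem:transitivebase}, $z^*\notin Z'$. So $Z'$ is good, and $C^*\subset C_{Z'}$ is confined.

\emph{Step 4: $C^*$ has a confined neighborhood in $X_Z$.}
We use a covering argument familiar from dissipative systems \cite{Ha}. Let $L$ be the closure of the forward orbit of $C^*$. By Step 3 and Lemma~\ref{lem:confined}(3), $L$ has a compact neighborhood $H$ in $X_Z$ all of whose points are confined. By Step 2 and Lemma~\ref{lem:confined}, $\omega(y)\subset L$ for every $y\in\cE$. So each point of $H$ has a neighborhood in $X_Z$ which is either confined or mapped into $H$ by a positive iterate.

Cover $H$ by finitely many such neighborhoods, and let $n$ bound the iterates involved. An orbit starting in $H$ keeps returning to $H$ within time $n$, unless it enters one of the finitely many confined neighborhoods. Since $H\cup f(H)\cup\dots\cup f^n(H)$ is a compact subset of $F$, the set $H$ is confined.

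\smallskip
Step 4 contradicts $\emptyset\neq C^*\subset\cE$.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{thm:main}.}
Proposition~\ref{prop:good} and Lemma~\ref{lem:good} give (a) $\Rightarrow$ (b). The implication (c) $\Rightarrow$ (a) holds because $A(c)\subset\Apt$.

Assume (b). By Lemma~\ref{lem:expand}, $\cB=X\setminus J_2$, and one trapping region $N$ contains every periodic point in $\cB$. Vertical expansion excludes critical points and vertically attracting periodic points from $J_2$. So $C_{J_p}$ is a compact subset of $\cB$, and $\Lambda\subset f(\overline N)\subset N$. In particular $\Lambda\cap J_2=\emptyset$.

By Theorem~\ref{thm:general}, $\Lambda$ is the disjoint union of finitely many transitive sets $\Lambda_i=A(c_i)$, and $\Lambda=\Apt$. By (C2), a backward orbit in $X$ which tends to $\Lambda$ tends to a single $\Lambda_i$. Part (4) of that theorem therefore gives $\A=W^u(\Lambda)\cap(J_p\times\CC)$. The two inclusions in \eqref{eq:chain} are immediate, so (c) holds. The assertion about saddle points is part (3) of Theorem~\ref{thm:general}.
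\qed

\section{Remaining Questions}

\begin{question}
We have not decided whether the exceptional cycles in Theorem~\ref{thm:main} occur. Is there a vertically expanding polynomial skew product with a vertically attracting cycle over a parabolic cycle of $p$ which is not in the closure of the saddle periodic points over $J_p$?
\end{question}

\begin{question}
Theorem~\ref{thm:general} gives no information on $X\setminus\cB$. For which maps with $\Lambda\cap J_2\neq\emptyset$ do the equalities in \eqref{eq:chain} hold?
\end{question}

\end{document}
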